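\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Integrable Full Discretization of the Modified Camassa--Holm Equation\\ and Its Long-Time Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integrable fully discrete analogue of the modified Camassa--Holm (mCH) equation with cubic nonlinearity is constructed. It has a Lax pair, infinitely many local conservation laws, and Gram determinant solutions coming from the discrete KP equation. Its continuous-time limit is the semi-discrete mCH equation of Feng, Hu, Sheng, Yin and Yu, which we identify with a lattice of conservative peakons. This gives the Lax pair and the conservation laws of that equation as well. We then prove convergence for every initial momentum lying between two positive constants, with no smoothness, decay or periodicity assumed. The discrete solution exists for all time, and the error in the mesh positions at time $t$ is $O\big(t\eps^2+(1+t)^5h^2\big)$, where $\eps$ and $h$ are the time and space steps. The estimate holds in reciprocal coordinates, both before and after wave breaking. Its polynomial growth in $t$ comes from the logarithmic convexity of two $\tau$-functions.
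\end{abstract}

\section{Introduction}

The subject of this paper is the modified Camassa--Holm (mCH) equation
\begin{equation}
m_t+\big[m\big(u^2-u_x^2\big)\big]_x=0,\qquad m=u-u_{xx}.\label{mch}
\end{equation}
It goes back to Fokas \cite{Fokas}, Fuchssteiner \cite{Fuch}, Olver and Rosenau \cite{OR} and Qiao \cite{Qiao}. Matsuno \cite{Matsuno} obtained its multisoliton solutions on a constant background, together with its conservation laws, by a reciprocal transformation. Chang and Szmigielski \cite{CS} found the peakon dynamics that is compatible with the Lax pair, known as conservative peakons. The finite peakon system was later related in \cite{CHSZ} to the Frobenius--Stickelberger--Thiele polynomials, whose discrete-time chains had been studied in \cite{STZ}. On the numerical side, Gao and Liu \cite{GL} proved that a sticky particle method converges to weak solutions, and a local discontinuous Galerkin method is developed in \cite{CLT}.

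Feng, Hu, Sheng, Yin and Yu \cite{FHSYY} derived an integrable semi-discretization of \eqref{mch} from the discrete Kadomtsev--Petviashvili (KP) equation; see \cite{SYF} for the equation with linear dispersion. They gave its $N$-soliton solutions and its formal continuum limit. They left open a Lax pair, conservation laws, a full discretization, and the use of the lattice as a moving mesh scheme. Full discretizations have since been found for the Camassa--Holm equation by Tanaka, Maruno and Ohta \cite{TMO}, and for that equation and its two-component extension by Sheng, Feng and Yu \cite{SFY}. We know of no corresponding result for \eqref{mch}, and of no error estimate for an integrable discretization of it.

Two difficulties separate a formal continuum limit from a useful convergence theorem. First, an integrable map is rational, so its orbits may run into a pole. Second, Gronwall's inequality gives an error constant $e^{Ct}$, which controls the scheme only for times of order $\ln(1/h)$.

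We construct a fully discrete mCH equation and overcome both difficulties. One time step is the composition of a Darboux transformation and the inverse of a nearby one. This device is standard \cite{Suris}, and a symmetric pair of Miwa shifts is used in the same way in \cite{TMO}. For B\"acklund transformations of \eqref{mch} and their superposition, see \cite{WLM}. Poles are excluded because the step preserves the existence of a positive solution of a Riccati equation. The exponential constant is avoided by proving that perturbations of the lattice flow grow at most quadratically in time, uniformly in the mesh. The resulting estimate, Theorem~\ref{main}, gives convergence of the mesh positions for $t\ll\min\big(\eps^{-2},h^{-2/5}\big)$.

Section~\ref{s2} presents the fully discrete equation, its Lax pair and its soliton solutions. Section~\ref{s3} connects it with the equation of \cite{FHSYY} and derives the conservation laws of both. Section~\ref{s4} proves global solvability and convergence, and Section~\ref{s5} lists what remains open.

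\section{From the discrete KP equation to a fully discrete mCH equation}\label{s2}

We begin by recalling the reciprocal form of \eqref{mch}. For a bounded solution with $m$ between two positive constants, put $dy=m\,dx-m(u^2-u_x^2)\,dt$ and write $x=X(y,t)$. The functions $P=u+u_x$ and $Q=u-u_x$ satisfy $P-P_x=Q+Q_x=m$. Hence
\begin{equation}
X_t=PQ,\qquad P=\int_y^\infty e^{X(y,t)-X(y',t)}dy',\qquad Q=\int_{-\infty}^y e^{X(y',t)-X(y,t)}dy'.\label{lag}
\end{equation}
Put $U=(P+Q)/2$. As long as $X_y$ stays between two positive constants, $u(X,t)=U$ and $m(X,t)=1/X_y$ recover the solution of \eqref{mch}. Once $X_y$ changes sign, the curve $y\mapsto(X,U)$ is its multivalued continuation. The singular solitons in \cite{FHSYY,Matsuno} are multivalued curves of this kind.

\subsection{The fully discrete equation and its Lax pair}

Let $h>0$ be the step in $y$. For a real sequence $x=(x_k)_{k\in\mathbb Z}$ of mesh positions, set
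\[
\alpha_k=he^{-x_k},\qquad \beta_k=he^{x_k}.
\]
A hat denotes the next time level. Given real parameters $\mu<\nu$ and $\gamma=\nu-\mu$, consider
\begin{gather}
\cA_{k-1}=\frac{\cA_k+\alpha_k}{1+\nu\beta_k\cA_k},\qquad
\cB_k=\frac{\cB_{k-1}+\beta_k}{1+\mu\alpha_k\cB_{k-1}},\label{fd1}\\
\hat x_k=x_k+\ln(R_{k-1}R_k),\qquad R_k=\frac{1+\nu W_k}{1+\mu W_k},\qquad W_k=\cA_k\cB_k,\label{fd2}
\end{gather}
where $1+\mu W_k$ and $1+\nu W_k$ are required to be positive. The \emph{fully discrete mCH equation} with time step $\eps$ is the case
\begin{equation}
\nu=-\mu=\eps/4.\label{sym}
\end{equation}
Other values of $\mu$ and $\nu$ will be needed in the proofs.

\begin{Theorem}\label{lax}
Let
\[
L_k(z)=\begin{pmatrix}1&\alpha_k\\ z\beta_k&1\end{pmatrix},\qquad
M_k(z)=\begin{pmatrix}\dfrac{z}{R_k}-\mu&\dfrac{\gamma\cA_k}{1+\nu W_k}\\[3mm]
\dfrac{z\gamma\cB_k}{1+\mu W_k}&zR_k-\nu\end{pmatrix}.
\]
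Equations \eqref{fd1}--\eqref{fd2} imply the compatibility condition
\begin{equation}
\hat L_kM_{k-1}=M_kL_k\label{zc}
\end{equation}
of the Lax pair $\phi_k=L_k\phi_{k-1}$, $\hat\phi_k=M_k\phi_k$. The converse holds if $\mu,\nu\notin\{0,h^{-2}\}$.
\end{Theorem}

Before proving this, we look at the formal limit $\eps\to0$ under \eqref{sym}. Since $\ln R_k=\frac\eps2W_k+O(\eps^3)$, it is
\begin{equation}
A_{k-1}-A_k=\alpha_k,\qquad B_k-B_{k-1}=\beta_k,\qquad
\dot x_k=\tfrac12(V_{k-1}+V_k),\qquad V_k=A_kB_k.\label{sd}
\end{equation}
The choice
\begin{equation}
A_k=\sum_{j>k}\alpha_j,\qquad B_k=\sum_{j\le k}\beta_j\label{AB}
\end{equation}
makes $V_k$ a Riemann sum approximation of $PQ$, so \eqref{sd} tends formally to \eqref{lag} as $h\to0$. For ordered positions, $V_k$ is the value of $u^2-u_x^2$ on $(x_k,x_{k+1})$ when $u=\frac h2\sum_je^{-|x-x_j|}$. Thus \eqref{sd} is the conservative peakon system of \cite{CS} with infinitely many equal masses. Up to normalization, $L_k$ is the transition matrix of \cite{CS}.

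\begin{proof}
From the definitions,
\begin{equation}
\det M_k=(z-\mu)(z-\nu),\qquad M_k(\mu)\binom1{\mu\cB_k}=0,\qquad M_k(\nu)\binom{-\cA_k}1=0,\label{ker}
\end{equation}
and both $M_k(\mu)$ and $M_k(\nu)$ have rank one.

Assume \eqref{fd1}--\eqref{fd2}. Write $\cA=\cA_k$, $\cB=\cB_{k-1}$, $\alpha=\alpha_k$, $\beta=\beta_k$, and put
\begin{gather*}
r=1+\nu\beta\cA,\qquad s=1+\mu\alpha\cB,\qquad G_z=1+z(\cA\cB+\alpha\cB+\beta\cA),\\
E_1=G_\mu+\gamma\beta\cA,\qquad E_2=G_\nu-\gamma\alpha\cB.
\end{gather*}
Then
\begin{equation}
\nu G_\mu-\mu G_\nu=\gamma,\qquad E_2-E_1=\gamma\cA\cB.\label{GE}
\end{equation}
By \eqref{fd1},
\[
1+\mu W_{k-1}=\frac{E_1}r,\qquad 1+\nu W_{k-1}=\frac{G_\nu}r,\qquad
1+\mu W_k=\frac{G_\mu}s,\qquad 1+\nu W_k=\frac{E_2}s,
\]
so that $\hat\beta/\beta=\alpha/\hat\alpha=E_2G_\nu/(E_1G_\mu)$. For $Z=\hat L_kM_{k-1}-M_kL_k$, repeated use of \eqref{GE} gives
\begin{align*}
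E_2G_\nu Z_{11}/z&=E_1E_2+\gamma\alpha\cB rG_\mu-G_\mu G_\nu-\gamma\beta\cA sG_\nu\\
&=\gamma\alpha\beta\cA\cB(\nu G_\mu-\mu G_\nu-\gamma)=0,\\
E_2G_\nu Z_{12}&=\gamma(\cA+\alpha)E_2-\nu\alpha E_1G_\mu+\mu\alpha E_2G_\nu-\gamma\cA sG_\nu\\
&=\gamma\cA(E_2+\nu\alpha\cB G_\mu-sG_\nu)=0,\\
E_1G_\mu Z_{21}/z&=\nu\beta E_1G_\mu-\mu\beta E_2G_\nu+\gamma\cB rG_\mu-\gamma(\cB+\beta)E_1\\
&=\gamma\cB(rG_\mu-E_1-\mu\beta\cA G_\nu)=0.
\end{align*}
The two sides of \eqref{zc} have the same determinant, and their common $(1,1)$ entry is not the zero polynomial unless $\mu=0$. Hence $Z_{22}=0$ for $\mu\ne0$, and for $\mu=0$ by continuity.

Conversely, the coefficient of $z^2$ in the $(2,1)$ entry of \eqref{zc} gives \eqref{fd2}. At $z=\mu$ and $z=\nu$, the invertible matrix $L_k$ must map $\ker M_{k-1}$ onto $\ker M_k$. By \eqref{ker}, this is \eqref{fd1}.
\end{proof}

The proof involves one site at a time. It therefore applies without change to masses $h_k$ that depend on $k$.

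\subsection{$N$-soliton solutions}

Let $\tau=\det\big(\delta_{ij}+\frac{c_i}{p_i+p_j}\big)_{1\le i,j\le N}$. A subscript $[\xi]$ means that every $c_i$ is multiplied by $(\xi+p_i)/(\xi-p_i)$, so that $[-\xi]$ undoes $[\xi]$. This Gram determinant satisfies the discrete KP equation
\begin{equation}
(\xi-\zeta)\tau_{[\omega]}\tau_{[\xi,\zeta]}+(\zeta-\omega)\tau_{[\xi]}\tau_{[\zeta,\omega]}+(\omega-\xi)\tau_{[\zeta]}\tau_{[\omega,\xi]}=0\label{HM}
\end{equation}
for all $\xi,\zeta,\omega\ne\pm p_i$. This is the solution of \cite{OHTI}, under the reduction $q_i=p_i$ used in \cite{FHSYY}.

\begin{Theorem}\label{sol}
Let $0<h\le1$, $0<\eps<1$, and put $a=\sqrt{1/4+h^{-2}}$, $r=\frac12\sqrt{1-\eps}$, $s=\frac12\sqrt{1+\eps}$. For $0<p_i<r$ and $c_i>0$, define
\begin{gather*}
f_k^n=\det\left(\delta_{ij}+\frac{c_i}{p_i+p_j}\Big(\frac{a+p_i}{a-p_i}\Big)^k
\Big(\frac{(s+p_i)(r-p_i)}{(s-p_i)(r+p_i)}\Big)^n\right),\qquad g=f_{[-1/2]},\\
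\theta_k^n=k\ln\frac{2a+1}{2a-1}+2n\ln\frac{2s+1}{2r+1}.
\end{gather*}
Then the fully discrete mCH equation, with time index $n$, has the pole-free solution
\[
x_k=\frac{\theta_{k-1}+\theta_k}2+\ln\frac{g_{k-1}g_k}{f_{k-1}f_k},\qquad
\cA=\frac{e^{-\theta}}{s+\frac12}\frac{ff_{[s]}}{gg_{[s]}},\qquad
\cB=\frac{e^{\theta}}{r+\frac12}\frac{gg_{[-r]}}{ff_{[-r]}}.
\]
\end{Theorem}

\begin{proof}
All these determinants are positive, because the principal minors of the Cauchy matrix $\big(1/(p_i+p_j)\big)$ are nonnegative. Apply \eqref{HM} to $f$ with $\omega=-\frac12$ and to $g$ with $\omega=\frac12$:
\begin{equation}
\begin{aligned}
(\xi-\zeta)gf_{[\xi,\zeta]}&=(\xi+\tfrac12)g_{[\xi]}f_{[\zeta]}-(\zeta+\tfrac12)f_{[\xi]}g_{[\zeta]},\\
(\xi-\zeta)fg_{[\xi,\zeta]}&=(\xi-\tfrac12)f_{[\xi]}g_{[\zeta]}-(\zeta-\tfrac12)g_{[\xi]}f_{[\zeta]}.
\end{aligned}\label{bil}
\end{equation}
Since $h^{-2}=a^2-\frac14$, we have
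\[
\alpha_k=\frac{e^{-\theta_{k-1}}}{a+\frac12}\frac{f_{k-1}f_k}{g_{k-1}g_k},\qquad
\beta_k=\frac{e^{\theta_{k-1}}}{a-\frac12}\frac{g_{k-1}g_k}{f_{k-1}f_k}.
\]
For $\xi=a$, equations \eqref{bil} at the site $k-1$ are therefore the two rows of $\phi_k=L_k(\zeta^2-\frac14)\phi_{k-1}$, where
\[
\phi_k=\Big(\frac{a-\zeta}{a+\frac12}\Big)^k\Big(\frac{f_{k,[\zeta]}}{g_k},\ -(\zeta+\tfrac12)e^{\theta_k}\frac{g_{k,[\zeta]}}{f_k}\Big)^T.
\]
Note that $\mu=r^2-\frac14$ and $\nu=s^2-\frac14$. The vector $\phi_k$ is proportional to $(1,\mu\cB_k)^T$ at $\zeta=-r$ and to $(-\cA_k,1)^T$ at $\zeta=s$. This proves \eqref{fd1}. For $(\xi,\zeta)=(s,-r)$, equations \eqref{bil} read
\[
(s+r)g\hat f=(s+\tfrac12)g_{[s]}f_{[-r]}(1+\mu W),\qquad
(s+r)f\hat g=(r+\tfrac12)g_{[s]}f_{[-r]}(1+\nu W).
\]
Thus $1+\mu W$ and $1+\nu W$ are positive and $R=\frac{2s+1}{2r+1}\frac{f\hat g}{g\hat f}$, which proves \eqref{fd2}.
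\end{proof}

As $\eps\to0$ with $n\eps=t$, the time factor tends to $\exp\big({-4p_it}/(1-4p_i^2)\big)$. We recover the $\tau$-functions of \cite{FHSYY}, whose lattice parameter is $b=1/a$.

\section{The semi-discrete mCH equation and conservation laws}\label{s3}

\subsection{The semi-discrete equation as a peakon lattice}

Let $0<b<2$. The equation of \cite[Theorem~3.3]{FHSYY} involves fields $u_k$, $m_k$ and $\tilde m_k$. With
\[
q_k=\tfrac b2\big(m_k^{-1}-1\big),\qquad w_k=\tfrac b2\big(\tilde m_k^{-1}-1\big),\qquad G_k=1+\tfrac b2q_k,
\]
it reads
\begin{equation}
\dot q_k=m_k\Gamma_k(u_{k+1}-u_k),\qquad
m_k=\frac{u_{k+1}+u_k}2-\frac{m_kG_k}{b^2}(\dot w_k-\dot w_{k-1}),\label{src}
\end{equation}
where $\Gamma_k=G_k(1-q_k^2)$.\footnote{This is the factored form of $\Gamma_k$ used in the proof in \cite{FHSYY}. The expanded form printed there has $b$ and $b^3$ where this product gives $b^2$ and $b^4$.} The definitions of $m_k$ and $\tilde m_k$ in \cite{FHSYY} imply the relation $q_k=\tanh\frac12(w_{k-1}+w_k)$, which we regard as part of the system.

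\begin{Theorem}\label{equiv}
Put $h=b/\sqrt{1-b^2/4}$ and
\[
d_k=x_{k+1}-x_k=\ln\frac{2+b}{2-b}+w_{k-1}+w_k,\qquad U_k=\frac bh\Big(u_k+\frac{h^2}4\Big).
\]
Define $A_k$ and $B_k$ by $A_ke^{x_j}+B_ke^{-x_j}=2U_j$ for $j=k,k+1$, and let $V_k=A_kB_k$. Then \eqref{src} is equivalent to
\begin{equation}
A_{k-1}-A_k=\alpha_k,\qquad B_k-B_{k-1}=\beta_k,\qquad 2\dot w_{k-1}=V_k-V_{k-1}.\label{src2}
\end{equation}
If the free translation of $x$ is fixed by $\dot x_0=\frac12(V_{-1}+V_0)$, then $x$ solves \eqref{sd}. In turn, \eqref{sd} is the compatibility condition of
\[
\phi_k=L_k\phi_{k-1},\qquad \dot\phi_k=N_k\phi_k,\qquad
N_k=\frac12\begin{pmatrix}\frac1{2z}-V_k&A_k/z\\ B_k&V_k-\frac1{2z}\end{pmatrix}.
\]
\end{Theorem}

The Lax pair of the peakon system is due to \cite{CS}. What is new here is the change of variables. Our positions $x_k$ differ from the mesh points used in \cite{FHSYY}.

\begin{proof}
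The addition formula gives $\tanh(d_k/2)=b/(2m_kG_k)$. In particular $d_k\ne0$, so $A_k$ and $B_k$ are well defined. Using $b^2\big(1+h^2/(4m_k)\big)=h^2G_k$, we can rewrite \eqref{src} as
\[
\dot w_k+\dot w_{k-1}=h(U_{k+1}-U_k)\coth\frac{d_k}2,\qquad
\dot w_k-\dot w_{k-1}=h(U_{k+1}+U_k)\tanh\frac{d_k}2-h^2.
\]
Let $\pi_k^+$ and $\pi_{k+1}^-$ be the derivatives of $\frac12(A_ke^x+B_ke^{-x})$ at $x_k$ and $x_{k+1}$. The two right-hand sides equal $h(\pi^-_{k+1}+\pi^+_k)$ and $h(\pi^-_{k+1}-\pi^+_k)-h^2$. Hence \eqref{src} says that
\[
\dot w_{k-1}=h\pi_k^++\tfrac12h^2,\qquad \dot w_k=h\pi^-_{k+1}-\tfrac12h^2\qquad\text{for all }k.
\]
Equivalently, $\pi_k^--\pi_k^+=h$ and $2\dot w_{k-1}=(\pi_k^-)^2-(\pi_k^+)^2$. This is \eqref{src2}, because
\[
A_ke^{x_k}=U_k+\pi_k^+,\quad B_ke^{-x_k}=U_k-\pi_k^+,\quad
A_{k-1}e^{x_k}=U_k+\pi_k^-,\quad B_{k-1}e^{-x_k}=U_k-\pi_k^-.
\]
The $V_k$ are invariant under translation of $x$, and $\dot d_k=\frac12(V_{k+1}-V_{k-1})$. So \eqref{sd} follows.

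Finally, consider $\dot L_k=N_kL_k-L_kN_{k-1}$. Its off-diagonal entries, sorted by powers of $z$, are the equations \eqref{sd}. Its diagonal entries then reduce to
\begin{equation}
V_k-V_{k-1}=\beta_kA_k-\alpha_kB_{k-1},\label{dV}
\end{equation}
which follows from the first two equations of \eqref{sd}.
\end{proof}

\subsection{Conservation laws}

Put $\sigma_k=1/(1+e^{x_k-x_{k-1}})$ and $v_k=\sigma_k(1-\sigma_{k-1})$. Let $\Theta_k=1+O(\xi)$ be the formal power series determined by $\Theta_k=1-\xi v_k/\Theta_{k-1}$, and set
\[
I_k^{(0)}=-\ln(1-\sigma_k),\qquad \sum_{j\ge1}I_k^{(j)}\xi^j=-\ln\Theta_k.
\]
Thus $I_k^{(1)}=v_k$ and $I^{(2)}_k=v_kv_{k-1}+\frac12v_k^2$. As polynomials in $v$, these are the familiar densities of the Volterra lattice.

\begin{Theorem}\label{cons}
Every $I_k^{(j)}$ is a conserved density of \eqref{sd}, hence of \eqref{src}. It is also a conserved density of \eqref{fd1}--\eqref{fd2} whenever $\mu,\nu\ne h^{-2}$. These densities are linearly independent modulo constants and total differences.
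\end{Theorem}

\begin{proof}
Put $z=(1-\xi)/h^2$, so that $\det L_k=\xi$, and let
\[
\lambda_k=\frac{\Theta_k}{1-\sigma_k},\qquad \psi_k=\Big(1,\ \frac{1-\xi/\lambda_k}{\alpha_k}\Big)^T.
\]
The recursion for $\Theta_k$ gives $L_k\psi_{k-1}=\lambda_k\psi_k$. By \eqref{zc}, the series $\Delta_k=\det(\hat\psi_k,M_k\psi_k)$ satisfies $\hat\lambda_k\lambda_k\Delta_k=\xi\Delta_{k-1}$. It is thus divisible by every power of $\xi$, and vanishes. Hence $M_k\psi_k=\omega_k\hat\psi_k$, where $\omega_k$ is the first component of $M_k\psi_k$. The constant term of $\omega_k$ is nonzero, since $M_k(h^{-2})$ is invertible. Now \eqref{zc} gives
\[
\hat\lambda_k/\lambda_k=\omega_k/\omega_{k-1}.
\]
Taking logarithms and expanding in $\xi$ yields the discrete conservation laws.

For \eqref{sd}, put $\chi_k=N_k\psi_k-\dot\psi_k$. Then $L_k\chi_{k-1}=\lambda_k\chi_k-\dot\lambda_k\psi_k$. The same argument, applied to $\det(\psi_k,\chi_k)$, gives $\chi_k=\omega_k\psi_k$, where $\omega_k$ is now the first component of $N_k\psi_k$. Therefore $\partial_t\ln\lambda_k=\omega_k-\omega_{k-1}$.

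The density $I_k^{(j)}$ depends only on $x_{k-j-1},\dots,x_k$. For $j\ge1$ it contains $v_{k-j+1}$ only through the monomial $v_kv_{k-1}\cdots v_{k-j+1}$. So the operator $\partial^2/\partial x_k\partial x_{k-j-1}$ annihilates the formal sum $\sum_lI_l^{(i)}$ for $i<j$, but not for $i=j$. It also annihilates the formal sum of any constant or total difference. This proves independence.
\end{proof}

To compare with the continuous case, let
\[
T_k=\tanh\frac{d_k}2=\frac{2b}{(4-b^2)m_k+b^2}.
\]
Modulo constants and total differences, $2I^{(0)}$ is $-\ln(1-T_k^2)$, and $2I^{(0)}+4I^{(1)}$ is $\frac12(T_k-T_{k-1})^2-\ln(1-T_k^2)-T_k^2$. Since $T_k\approx h/(2m)$ and $dy=m\,dx$, their leading terms are multiples of $m^{-1}dx$ and $(m^{-3}+4m_x^2m^{-5})\,dx$. These are the densities of \cite{Matsuno} whose discrete versions were sought in \cite{FHSYY}.

\section{Global solvability and convergence}\label{s4}

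From now on $0<h\le1$, the sequences $A_k$, $B_k$ are given by \eqref{AB}, $V_k=A_kB_k$, and $\|\cdot\|$ is the supremum norm. We must choose solutions of \eqref{fd1} that correspond to the limits of integration in \eqref{lag}. Let $A_k(z)$ and $B_k(z)$ be the power series defined by
\begin{equation}
A_k(z)=A_k-z\sum_{j>k}\beta_jA_{j-1}(z)A_j(z),\qquad
B_k(z)=B_k-z\sum_{j\le k}\alpha_jB_{j-1}(z)B_j(z).\label{weyl}
\end{equation}
Lemma~\ref{lweyl} shows that they converge for small $z$. Then $\cA_k=A_k(\nu)$ and $\cB_k=B_k(\mu)$ solve \eqref{fd1}. We denote the resulting map $x\mapsto\hat x$ by $S_{\mu,\nu}$, and write $S=S_{-\eps/4,\eps/4}$. If $x_{k+1}-x_k$ is periodic, $\cA_0$ and $\cB_0$ are roots of quadratic equations, and the cost of a step is proportional to the period.

For a function $F(y,t)$, let $\bar F_k(t)$ be its mean over the cell $(k-1)h\le y\le kh$.

\begin{Theorem}\label{main}
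Let $m_0$ be measurable with $0<m_-\le m_0\le m_+<\infty$, and let $X_0$ be the inverse of $x\mapsto\int_0^xm_0$. Then \eqref{lag} has a unique solution with $X(\cdot,0)=X_0$ and $X-X_0\in C^1([0,\infty);C_b(\mathbb R))$.

There are an absolute constant $c>0$ and a constant $C=C(m_-,m_+)$ with the following property. If $0<h\le1$ and $0<\eps\le c/m_+^2$, then $x^n=S^n\bar X(0)$ is defined for all $n\ge0$, and at $t=n\eps$
\begin{equation}
\big\|x^n-\bar X(t)\big\|\le C\cE,\qquad \cE=t\eps^2+(1+t)^5h^2.\label{err}
\end{equation}
If $\cE\le1$, the values $U_k^n=\frac12(A_ke^{x_k}+B_ke^{-x_k})$ computed from $x^n$ satisfy $\|U^n-\bar U(t)\|\le C(1+t)\cE$.
\end{Theorem}

No relation between $\eps$ and $h$ is required. Before the proof, we test the estimate on $m_0\equiv1$, for which $X=y+t$. Here $V_k=V=h^2/\big(4\sinh^2\frac h2\big)$, and \eqref{weyl} gives
\[
\frac{A_k(z)}{A_k}=\frac{B_k(z)}{B_k}=\frac2{1+\sqrt{1+4zV}},\qquad
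R_k=\frac{1+\sqrt{1+\eps V}}{1+\sqrt{1-\eps V}}.
\]
Therefore
\[
x_k^n-\bar X_k(t)=t\Big(\frac5{24}\eps^2-\frac1{12}h^2+O(\eps^4+h^4)\Big).
\]
So neither the term $t\eps^2$ nor the order $h^2$ in \eqref{err} can be improved.

In Sections~\ref{s41}--\ref{s43}, constants denoted by $C$ depend only on the parameter $\kappa$ introduced below. In particular they do not depend on $h$.

\subsection{An invariant set}\label{s41}

For $\kappa>0$, let $\cX_\kappa$ be the set of sequences $x$ for which the Riccati equation
\begin{equation}
Y_k-Y_{k-1}=\beta_k-z\alpha_kY_{k-1}Y_k\label{ric}
\end{equation}
has a positive solution at $z=-1/\kappa$. The reflection $x_k\mapsto-x_{-k}$ exchanges $A_k$ with $B_{-k-1}$, so each estimate for $B$ has a counterpart for $A$.

\begin{Lemma}\label{lweyl}
{\rm(a)} Let $\|V\|\le\kappa$. The series \eqref{weyl} converge for $|z|\le1/(8\kappa)$. For $|z|\le1/(9\kappa)$ we have $|B_k(z)-B_k|\le B_k/2$, and $B_k(z)$ is the only solution of \eqref{ric} with $|Y_k|\le2B_k$ for all $k$. The reflected statements hold for $A_k(z)$.

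{\rm(b)} If $\|V\|\le\kappa/8$, then $x\in\cX_\kappa$. If $x\in\cX_\kappa$, with positive solution $Y$, then $\|V\|\le\kappa$ and $|B_k(z)|\le Y_k$ for $|z|\le1/(8\kappa)$. The set $\cX_\kappa$ is closed under uniform limits.
\end{Lemma}

\begin{proof}
(a) Since $B_{j-1}B_j=\sum_{i<j}B_i(\beta_i+\beta_{i+1})$, exchanging the order of summation gives
\begin{equation}
\sum_{j\le k}\alpha_jB_{j-1}B_j\le\sum_{i<k}A_iB_i(\beta_i+\beta_{i+1})\le2\kappa B_k.\label{hardy}
\end{equation}
By induction, the coefficient of $(-z)^p$ in $B_k(z)$ lies between $0$ and $\frac1{p+1}\binom{2p}p(2\kappa)^pB_k$. The generating function of the Catalan numbers converges at $1/4$ and equals $3/2$ at $2/9$. This gives the first two claims.

A solution with $|Y_k|\le2B_k$ tends to zero as $k\to-\infty$, so it satisfies the summed equation in \eqref{weyl}. By \eqref{hardy}, the finite number $\delta=\sup_k|Y_k-B_k(z)|/B_k$ satisfies $\delta\le2\kappa|z|(2+\frac32)\delta\le\frac79\delta$. Hence $\delta=0$.

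(b) For the first claim take $Y_k=B_k(-1/\kappa)$. Conversely, a positive solution satisfies
\[
Y_k\ge B_k+\kappa^{-1}\sum_{j\le k}\alpha_jY_{j-1}Y_j.
\]
By induction it dominates every partial sum of the series $B_k(-|z|)$. Moreover $1/Y_{k-1}-1/Y_k\ge\alpha_k/\kappa$, and summing this gives $B_k\le Y_k\le\kappa/A_k$. These bounds yield $\|V\|\le\kappa$. They also yield closedness, by passing to a diagonal subsequence of the solutions $Y$.
\end{proof}

Put $\phi_k^-(z)=(1,zB_k(z))^T$ and $\phi_k^+(z)=(-A_k(z),1)^T$. Up to scalar factors, both solve $\phi_k=L_k\phi_{k-1}$.

\begin{Lemma}\label{linv}
There is an absolute constant $c_0>0$ such that, for $x\in\cX_\kappa$ and $-c_0/\kappa\le\mu<\nu\le c_0/\kappa$, the sequence $\hat x=S_{\mu,\nu}x$ is defined and lies in $\cX_\kappa$. For $|z|\le c_0/\kappa$,
\begin{equation}
M_k\phi_k^-=(z-\mu)c_k^-(z)\hat\phi_k^-,\qquad
M_k\phi_k^+=(z-\nu)c_k^+(z)\hat\phi_k^+,\qquad
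c_k^\pm(z)=1+O\big(\kappa^2\gamma|z|\big),\label{Mphi}
\end{equation}
with an absolute implied constant.
\end{Lemma}

\begin{proof}
We have $\alpha_kB_{k-1}\le V_{k-1}$ and $\beta_kA_k\le V_k$. So all denominators in \eqref{fd1}--\eqref{fd2} are $1+O(c_0)$, and $\|\hat x-x\|=O(c_0)$. We now drop the index $k$.

Let $z_0=-1/\kappa$, and let $Y$ be the positive solution of \eqref{ric}. Then $M(z_0)(1,z_0Y)^T=(p,z_0q)^T$, where
\[
p=z_0-\mu+\frac{\gamma z_0\cA(Y-\cB)}{1+\nu W},\qquad
q=(z_0-\nu)Y+\gamma\cB\,\frac{1+z_0\cA Y}{1+\mu\cA\cB}.
\]
Since $0<\cB\le Y$ and $z_0<\mu$, we get $p<0$ and $q\le(z_0-\mu)Y<0$. By \eqref{zc}, $q/p$ is a positive solution of \eqref{ric} for $\hat x$. Hence $\hat x\in\cX_\kappa$.

Write $B[z,\mu]=(B(z)-B(\mu))/(z-\mu)$, and similarly for $A$. Multiplying out gives
\[
M\phi^-=(z-\mu)c^-\binom1{z\tilde B},\qquad M\phi^+=(z-\nu)c^+\binom{-\tilde A}1,
\]
where
\begin{align*}
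c^-&=1+\frac{\gamma z\cA\,B[z,\mu]}{1+\nu W},&
c^-\tilde B&=RB(z)-\frac{\gamma B[z,\mu]}{1+\mu W},\\
c^+&=1-\frac{\gamma z\cB\,A[z,\nu]}{1+\mu W},&
c^+\tilde A&=\frac{A(z)}R+\frac{\gamma A[z,\nu]}{1+\nu W}.
\end{align*}
By Lemma~\ref{lweyl}(a) and Cauchy's estimate, $B[z,\mu]=O(\kappa B)$ and $A[z,\nu]=O(\kappa A)$. This gives the bound on $c^\pm$, and also $\tilde B=(1+O(c_0))\hat B$. By \eqref{zc}, $\tilde B$ solves \eqref{ric} for $\hat x$. For small $c_0$, the uniqueness in Lemma~\ref{lweyl}(a) gives $\tilde B=\hat B(z)$. Likewise $\tilde A=\hat A(z)$.
\end{proof}

\subsection{The error in time}

Let $F(x)_k=\frac12(V_{k-1}+V_k)$. Replacing $x$ by $x+\eta$, with $\eta\in\ell^\infty$, multiplies $A_k$ and $B_k$ by weighted means of $e^{-\eta}$ and $e^\eta$. So if $\|V(x)\|\le\kappa$, the maps $V$ and $F$ are smooth from $x+\ell^\infty$ to $\ell^\infty$, and each derivative is bounded in terms of $\kappa$ and $\|\eta\|$. In particular
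\begin{equation}
\|V(x+\eta)\|\le e^{2\|\eta\|}\|V(x)\|.\label{Vpert}
\end{equation}
Let $\Phi_t$ be the flow of $\dot x=F(x)$, which is \eqref{sd}. Then
\begin{equation}
(\Phi_tx)_k=x_k+\rho_{k-1}+\rho_k,\qquad \rho_k(x,t)=\frac12\int_0^tV_k(\Phi_sx)\,ds.\label{rho}
\end{equation}

We approximate $\Phi_t$ by $n$ steps with distinct positive parameters:
\begin{equation}
x^{(0)}=x,\qquad x^{(l+1)}=S_{\mu_l,\nu_l}x^{(l)},\qquad
\mu_l=\frac{(l+1)t}{2n^2},\qquad \nu_l=\mu_l+\frac t{2n},\qquad 0\le l<n.\label{euler}
\end{equation}
A superscript $(l)$ marks the quantities of step $l$. Let $x\in\cX_\kappa$ and let $n$ be large. Then all $x^{(l)}$ lie in $\cX_\kappa$, and $\ln R_k^{(l)}=\frac t{2n}V_k(x^{(l)})+O(n^{-2})$ uniformly in $k$ and $l$. The usual convergence proof for Euler's method gives, on the interval of existence of the flow,
\begin{equation}
\big\|x^{(n)}-\Phi_tx\big\|\to0,\qquad \sum_{l<n}\ln R_k^{(l)}\to\rho_k(x,t)\qquad(n\to\infty).\label{limit}
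\end{equation}
Since $\cX_\kappa$ is closed, $\Phi_t$ preserves it. Since $\|F\|\le\kappa$ there, the flow exists for all $t\ge0$.

Next we express several steps by two determinants. For $\phi=(\phi_1,\phi_2)^T$ and a number $z$, let $\mathbf v(\phi,z)$ be the infinite column with entries
\[
\mathbf v_{2p}=z^p\phi_1,\qquad \mathbf v_{2p+1}=z^p\phi_2,\qquad p\ge0.
\]

\begin{Lemma}\label{ldet}
Apply to $x\in\cX_\kappa$ the steps $S_{\mu_l,\nu_l}$, $0\le l<n$, with nonzero parameters in the range of Lemma~\ref{linv}. Suppose that the $\mu_l$ are distinct and that the $\nu_l$ are distinct. Fix $k$. For $i=0,1$, let $D_i$ be the determinant formed by the rows $i,\dots,i+2n-1$ of the columns
\[
\mathbf v\big(\phi_k^-(\mu_l),\mu_l\big),\ \ \mathbf v\big(\phi_k^+(\nu_l),\nu_l\big),\qquad l=0,\dots,n-1,
\]
all computed from $x$. Then $D_i=K_i\tau_i$, where
\begin{gather*}
K_0=\prod_{l<j}(\mu_j-\mu_l)(\nu_j-\nu_l),\qquad K_1=K_0\prod_l(-\mu_l),\\
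\tau_0=\Pi\prod_l\big(1+\mu_lW_k^{(l)}\big),\qquad
\tau_1=\Pi\prod_l\big(1+\nu_lW_k^{(l)}\big),\qquad
\Pi=\prod_{l<j}c_k^{-,(l)}(\mu_j)\,c_k^{+,(l)}(\nu_j).
\end{gather*}
In particular $\prod_lR_k^{(l)}=\tau_1/\tau_0$.
\end{Lemma}

\begin{proof}
For $n=1$ we have $D_0=1+\mu_0W_k$ and $D_1=-\mu_0(1+\nu_0W_k)$.

Let $n>1$, and let $M$ be the matrix $M_k$ of the first step. Entry $p$ of $\mathbf v(M(z)\phi,z)$ is a combination of the entries $p,p+1,p+2$ of $\mathbf v(\phi,z)$, with coefficients independent of $z$. The coefficient of entry $p$ is $-\mu_0$ for even $p$ and $-\nu_0$ for odd $p$. Replace the first $2n-2$ rows of $D_i$ by these combinations. This multiplies $D_i$ by $(\mu_0\nu_0)^{n-1}$.

By \eqref{Mphi}, the new rows vanish in the first two columns. In the other columns they form the corresponding determinant for $x^{(1)}$ and the remaining $n-1$ steps, with the columns multiplied by $(\mu_j-\mu_0)c_k^-(\mu_j)$ and $(\nu_j-\nu_0)c_k^+(\nu_j)$. The last two rows of the first two columns contribute $(\mu_0\nu_0)^{n-1}$ times the determinant for $n=1$. The claim follows by induction.
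\end{proof}

\begin{Lemma}\label{ltime}
If $x\in\cX_\kappa$ and $0<\eps\le4c_0/\kappa$, then $\|S^nx-\Phi_{n\eps}x\|\le Cn\eps^3$ for all $n\ge0$.
\end{Lemma}

\begin{proof}
Sum the identity
\[
\beta_j(V_{j-1}+V_j)=V_jB_j-V_{j-1}B_{j-1}+\alpha_jB_{j-1}B_j
\]
over $j\le k$. This gives $2\dot B_k=V_kB_k-B_k'(0)$ along the flow, where the prime is $d/dz$. In the same way $2\dot A_k=A_k'(0)-V_kA_k$. Hence $2\dot V_k=A_k'(0)B_k-A_kB_k'(0)$, and under \eqref{sym}
\[
\ln R_k=\frac\eps2A_k\Big(\frac\eps4\Big)B_k\Big({-\frac\eps4}\Big)+O(\eps^3)
=\frac\eps2V_k+\frac{\eps^2}4\dot V_k+O(\eps^3)=\rho_k(x,\eps)+O(\eps^3).
\]
This proves the case $n=1$, uniformly on $\cX_\kappa$.

In Lemma~\ref{ldet} with two steps, $D_1/D_0$ and $K_1/K_0$ are unchanged when the steps are exchanged. So the two steps commute. The map $S$ is continuous on $\cX_\kappa$, because the coefficients of \eqref{weyl} are continuous in $x$ and have a uniform majorant. By \eqref{limit}, $S$ commutes with $\Phi_t$. Consequently
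\[
S^nx-\Phi_{n\eps}x=\sum_{j=0}^{n-1}\big(S\tilde x^j-\Phi_\eps\tilde x^j\big),\qquad
\tilde x^j=S^j\Phi_{(n-1-j)\eps}x\in\cX_\kappa,
\]
and each term is $O(\eps^3)$.
\end{proof}

\subsection{Polynomial stability of the lattice flow}\label{s43}

\begin{Theorem}\label{stab}
For $x\in\cX_\kappa$ and $t\ge0$,
\[
\|D\Phi_t(x)\|_{\ell^\infty\to\ell^\infty}\le C(1+t)^2,
\]
where $C$ depends only on $\kappa$.
\end{Theorem}

Distant perturbations are handled by a weighted estimate of Lieb--Robinson type, as in \cite{IST} for the Toda lattice. For nearby perturbations we show that $\ln\tau_0$ and $\ln\tau_1$ become convex after a common normalization. The positivity behind this is that of products of periodic bidiagonal matrices, the whirls of \cite{LP}.

\begin{proof}
Fix $k$ and $t>0$. By \eqref{rho}, it suffices to prove $|D\rho_k(x,t)\eta|\le C(1+t)^2$ for $\|\eta\|\le1$.

\emph{Step 1: distant perturbations.} Along $\Phi_sx$, the linearized equation is
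\[
\dot\eta_j=\tfrac12(\delta V_{j-1}+\delta V_j),\qquad
\delta V_j=A_j\sum_{i\le j}\beta_i\eta_i-B_j\sum_{i>j}\alpha_i\eta_i.
\]
Let $|\eta|_s=\sup_j|\eta_j|A_{j-1}(\Phi_sx)^{1/2}$. The sequence $A_j$ decreases, and $\sum_{i>j}\alpha_iA_{i-1}^{-1/2}\le2A_j^{1/2}$. Therefore
\begin{equation}
|\delta V_j|\le3B_jA_j^{1/2}|\eta|_s.\label{dVw}
\end{equation}
Also $A_{j-1}B_j\le V_{j-1}+V_j+h^2\le2\kappa+1$. So the linearized operator at time $s$ has norm at most $3(2\kappa+1)$ with respect to $|\cdot|_s$. The weights satisfy $|\partial_s\ln A_j|\le\kappa$. Picard iteration now gives $|\eta(s)|_s\le e^{Cs}|\eta(0)|_0$.

If $\eta$ is supported in $j>j_+$, then $|\eta|_0\le A_{j_+}^{1/2}$, and \eqref{dVw} gives
\[
|D\rho_k\,\eta|\le Ce^{Ct}(A_{j_+}/A_k)^{1/2},
\]
with $A$ evaluated at $x$. Using the weight $B_j^{1/2}$ instead, we get the bound $Ce^{Ct}(B_{j_-}/B_k)^{1/2}$ for $\eta$ supported in $j\le j_-$.

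Let $j_+>k$ be the least index with $A_{j_+}\le e^{-C_1(1+t)}A_k$. Let $j_-<k$ be the greatest index with $B_{j_-}\le e^{-C_1(1+t)}B_k$. For a suitable $C_1=C_1(\kappa)$, both bounds are at most $1$. By linearity, we may now assume that $\eta$ is supported in the window $j_-<j\le j_+$.

We also need to know the size of this window. We have $\alpha_j/A_{j-1}\le\min\{1,\ln(A_{j-1}/A_j)\}$. So \eqref{dV} gives
\[
\sum_{k<j\le j_+}\beta_jA_j\le\kappa+\kappa\sum_{k<j\le j_+}\frac{\alpha_j}{A_{j-1}}
\le2\kappa+\kappa\ln\frac{A_k}{A_{j_+-1}}.
\]
By the minimality of $j_+$ and the reflected argument,
\begin{equation}
\sum_{j_-<j\le k}\alpha_jB_{j-1}+\sum_{k<j\le j_+}\beta_jA_j\le C(1+t).\label{window}
\end{equation}

\emph{Step 2: positivity.} For $|\theta|\le1$, the sequence $x+\theta\eta$ lies in $\cX_{8e^2\kappa}$, by \eqref{Vpert} and Lemma~\ref{lweyl}(b). Apply to it the steps \eqref{euler}, with $n$ large.

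For a set $J$ of $n$ row indices, let $\Delta_J^-(j)$ be the minor with rows $J$ of the $n$ columns $\mathbf v(\phi_j^-(\mu_l),\mu_l)$. Let $\Delta_J^+(j)$ be the minor of the columns $\mathbf v\big((A_j(\nu_l),1)^T,\nu_l\big)$. The latter columns differ from $\mathbf v(\phi_j^+(\nu_l),\nu_l)$ by the sign $(-1)^{p+1}$ in row $p$. These signs cancel the signs in the Laplace expansion, so that
\begin{equation}
D_i=\pm\sum_J\Delta_J^-(k)\,\Delta_{J^c}^+(k).\label{laplace}
\end{equation}
Here $J$ runs over the $n$-element subsets of $\{i,\dots,i+2n-1\}$, and $J^c$ is the complement in that set.

By \eqref{weyl},
\[
L_j\phi^-_{j-1}=\lambda_j^-\phi_j^-,\qquad
L_j\binom{A_j(z)}1=\lambda_j^+\binom{A_{j-1}(z)}1,
\]
where $\lambda_j^-(z)=1+z\alpha_jB_{j-1}(z)$ and $\lambda_j^+(z)=1+z\beta_jA_j(z)$. Multiplying $\phi$ by $L_j(z)$ changes $\mathbf v_p$ into $\mathbf v_p+\alpha_j\mathbf v_{p+1}$ for even $p$, and into $\mathbf v_p+\beta_j\mathbf v_{p+1}$ for odd $p$. By multilinearity, each new minor is a sum of old minors multiplied by monomials in $\alpha_j$ and $\beta_j$. No minus signs occur, because raising row indices by $0$ or $1$ cannot reverse their order.

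It follows that all $\Delta_J^\pm(j)$ are nonnegative. Indeed, first set $\alpha_i=\beta_i=0$ for $i\le j_0$. Then $\phi_{j_0}^-=(1,0)^T$, and each minor at $j_0$ is zero or a generalized Vandermonde determinant in $0<\mu_0<\dots<\mu_{n-1}$, which is positive. Nonnegativity propagates to all $j>j_0$. As $j_0\to-\infty$, the truncated series converge to $B_j(\mu_l)$, by the majorant in Lemma~\ref{lweyl}. The argument for $\Delta^+$ starts from $(0,1)^T$ on the right.

Now put
\[
\Lambda=\prod_{l<n}\Bigg(\prod_{j_-<j\le k}\lambda_j^-(\mu_l)\prod_{k<j\le j_+}\lambda_j^+(\nu_l)\Bigg).
\]
Propagate the minors from $j_-$ and from $j_+$ to $k$, and use \eqref{laplace}. This shows that $\Lambda|D_i|$ is a polynomial in the $\alpha_j,\beta_j$ of the window. Its coefficients are sums of products $\Delta^-_J(j_-)\Delta^+_{J'}(j_+)$, which are nonnegative and independent of $\theta$. So $\Lambda\tau_i$ is a finite sum of exponentials in $\theta$ with nonnegative coefficients. By H\"older's inequality,
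\[
H_i(\theta)=\ln(\Lambda\tau_i)\quad\text{is convex on }[-1,1],\qquad i=0,1.
\]

\emph{Step 3: conclusion.} All parameters in \eqref{euler} are at most $t/n$. Hence $c_k^\pm=1+O(t^2/n^2)$ by \eqref{Mphi}, and Lemma~\ref{ldet} gives $|\ln\tau_i|\le C(t+t^2)$. Passing from $x$ to $x+\theta\eta$ changes the sums in \eqref{window} by a factor of at most $e^2$, so $0\le\ln\Lambda\le Ct(1+t)$. Thus $|H_i|\le C(1+t)^2$ on $[-1,1]$, uniformly in $n$.

A convex function bounded in absolute value by $M$ on $[-1,1]$ is $4M$-Lipschitz on $[-\frac12,\frac12]$. Therefore $\sum_l\ln R_k^{(l)}=H_1-H_0$ is $C(1+t)^2$-Lipschitz there. By \eqref{limit}, so is $\theta\mapsto\rho_k(x+\theta\eta,t)$.
\end{proof}

\subsection{The error in space}

\begin{Lemma}\label{lcont}
Let $X$ solve \eqref{lag} on $[0,T]$, with the data and in the class of Theorem~\ref{main}. Suppose that $PQ\le K$. Then $|X_y|+P+Q\le C(1+t)$, where $C=C(K,m_-,m_+)$.
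\end{Lemma}

\begin{proof}
At $t=0$, both $P$ and $Q$ lie in $[m_-,m_+]$. Since $X-X_0$ is bounded, they stay between two positive constants on $[0,T]$. We have $(PQ)_y=P-Q$. So $w=X_y$ is bounded on $[0,T]$, and
\begin{equation}
w_t=P-Q,\qquad P_y=wP-1,\qquad Q_y=1-wQ,\qquad (w^2)_t=2(P+Q)_y.\label{loc}
\end{equation}
Fix $t_1\le T$ and $y_0\in\mathbb R$. Let $\ell=1+t_1$ and $\omega=e^{-|y-y_0|/\ell}$, and let $\|\cdot\|_\omega$ be the norm of $L^2(\omega\,dy)$. Note that $\|1\|_\omega^2=2\ell$.

For $p=1/P$ or $p=1/Q$, \eqref{loc} gives $p^2=wp\pm p_y$. Integrating against $\omega$ yields $\|p\|_\omega\le\|w\|_\omega+\sqrt2$. Since $P+Q\le K(1/P+1/Q)$,
\[
\frac d{dt}\|w\|_\omega^2\le\frac2\ell\int(P+Q)\,\omega\,dy\le C\ell^{-1/2}\big(\|w\|_\omega+1\big).
\]
Hence, for $t\le t_1$,
\[
\|w\|_\omega^2+\|p\|_\omega^2\le C\ell,\qquad \int(P+Q)\,\omega\,dy\le C\ell.
\]
It follows that $p(y_0)\le\int|(p\omega)_y|\,dy\le\int(p^2+|w|p+p/\ell)\,\omega\,dy\le C\ell$. So $P+Q\le C\ell$ at $y_0$.

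Finally, multiply the last equation of \eqref{loc} by $\omega$ and integrate over $y>y_0$, $0<t<t_1$:
\[
2\int_0^{t_1}(P+Q)(y_0,t)\,dt\le\|w(0)\|_\omega^2+\frac2\ell\int_0^{t_1}\!\!\int(P+Q)\,\omega\,dy\,dt\le C\ell.
\]
Since $w_t=P-Q$, this gives $|w(y_0,t_1)|\le C\ell$ for almost every $y_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As on the lattice, the map $X\mapsto PQ$ is smooth on $X_0+C_b(\mathbb R)$ and Lipschitz on bounded sets. So \eqref{lag} has a unique maximal solution. Let $[0,T]$ lie in its interval of existence, and let $K$ be a bound for $PQ$ there. Let $\Omega=C(1+t)$ be the bound of Lemma~\ref{lcont}.

On each cell, $X-\bar X_k$ has mean zero and absolute value at most $h\Omega$. By convexity of the exponential,
\begin{equation}
he^{\pm\bar X_k}\le\int_{(k-1)h}^{kh}e^{\pm X}dy\le he^{\pm\bar X_k}\cosh(h\Omega)\le he^{\pm\bar X_k}e^{h^2\Omega^2/2}.\label{jensen}
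\end{equation}
Therefore
\begin{equation}
e^{-h^2\Omega^2}(PQ)(kh,t)\le V_k(\bar X(t))\le(PQ)(kh,t).\label{Vcomp}
\end{equation}
In particular $\bar X(t)\in\cX_{8K}$, and $\bar X(0)\in\cX_\kappa$ with $\kappa=8m_+^2$.

The derivative $d\bar X_k/dt$ is the mean of $PQ$ over the cell, and $|(PQ)_{yy}|=|X_y(P+Q)-2|\le C(1+t)^2$. The trapezoidal rule and \eqref{Vcomp} show that the residual $\mathcal R=d\bar X/dt-F(\bar X)$ satisfies $\|\mathcal R(t)\|\le Ch^2(1+t)^2$. Differentiating $\Phi_{t-s}(\bar X(s))$ in $s$ gives
\[
\bar X(t)-\Phi_t\bar X(0)=\int_0^tD\Phi_{t-s}(\bar X(s))\,\mathcal R(s)\,ds.
\]
By Theorem~\ref{stab},
\begin{equation}
\big\|\bar X(t)-\Phi_t\bar X(0)\big\|\le C(K,m_-,m_+)(1+t)^5h^2.\label{space}
\end{equation}

We now remove the dependence on $K$. Since $\Phi_t\bar X(0)\in\cX_\kappa$, we have $\|V(\Phi_t\bar X(0))\|\le\kappa$. Letting $h\to0$ in \eqref{Vpert}, \eqref{Vcomp} and \eqref{space} gives $PQ\le\kappa$ on $[0,T]$. Hence $0\le X-X_0\le\kappa t$, the solution is global, and we may take $K=\kappa$ throughout. With $c=c_0/2$, Lemmas~\ref{linv} and~\ref{ltime} apply to $\bar X(0)$. Together with \eqref{space}, they give the existence of all $x^n$ and the estimate \eqref{err}.

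It remains to estimate $U^n$. Let $\cE\le1$, so that $h\Omega\le C$. On the $k$th cell write $P=e^{X-\bar X_k}G$, where $G(y)=e^{\bar X_k}\int_y^\infty e^{-X}dy'$. There $|G|+|G''|\le C\Omega$ and $|G'|\le C$. Expanding the exponential, and using that $X-\bar X_k$ has mean zero, we get
\[
\bar P_k=\tfrac12\big(G((k-1)h)+G(kh)\big)+O(h^2\Omega^3).
\]
By \eqref{jensen} and \eqref{err}, $e^{x_k^n}A_j(x^n)=G(jh)\big(1+O(\cE)\big)$ for $j=k-1,k$. So $\frac12e^{x_k}(A_{k-1}+A_k)$, computed from $x^n$, differs from $\bar P_k$ by $O((1+t)\cE)$. In the same way, $\frac12e^{-x_k}(B_{k-1}+B_k)$ differs from $\bar Q_k$ by $O((1+t)\cE)$. The mean of these two expressions is $U_k^n$.
\end{proof}

By Theorem~\ref{equiv}, the estimate \eqref{space} is also a convergence theorem for the semi-discrete equation of \cite{FHSYY}. The variables of \eqref{sd} continue its solutions through the times at which some $m_k$ becomes infinite.

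\section{Conclusion and discussion}\label{s5}

We have obtained a fully discrete mCH equation with a Lax pair, $N$-soliton solutions and infinitely many local conservation laws. The semi-discrete equation of \cite{FHSYY} is its continuous-time limit and has the same conserved densities. Both are convergent moving mesh schemes of second order, with error constants that grow polynomially in time.

Several questions remain. We do not claim that the exponent $5$ in \eqref{err} is optimal; the constant solution shows only that it cannot be less than $1$. Theorem~\ref{main} requires a positive lower bound on $m_0$, and the positivity argument does not apply to momenta that change sign. After wave breaking, the limit of the scheme is the multivalued solution of \eqref{lag}, and we have not related it to the single-valued weak solutions of \cite{GL}. Finally, it would be interesting to carry the convexity argument over to the lattices of \cite{SFY,SYF,TMO}.

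\begin{thebibliography}{99}\small
\bibitem{CHSZ} Chang X.-K., Hu X.-B., Szmigielski J., Zhedanov A., Isospectral flows related to Frobenius--Stickelberger--Thiele polynomials, \emph{Comm. Math. Phys.} \textbf{377} (2020), arXiv:1912.12019.
\bibitem{CLT} Chang X.-K., Liu Y., Tao Q., A local discontinuous Galerkin method for the modified Camassa--Holm equation, arXiv:2608.28077.
\bibitem{CS} Chang X.-K., Szmigielski J., Lax integrability and the peakon problem for the modified Camassa--Holm equation, \emph{Comm. Math. Phys.} \textbf{358} (2018), 295--341, arXiv:1705.06451.
\bibitem{FHSYY} Feng B.-F., Hu H.-C., Sheng H.-H., Yin W., Yu G.-F., Integrable semi-discretization for a modified Camassa--Holm equation with cubic nonlinearity, \emph{SIGMA} \textbf{20} (2024), 091, arXiv:2404.18372.
\bibitem{Fokas} Fokas A.S., On a class of physically important integrable equations, \emph{Phys.~D} \textbf{87} (1995), 145--150.
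\bibitem{Fuch} Fuchssteiner B., Some tricks from the symmetry-toolbox for nonlinear equations: generalizations of the Camassa--Holm equation, \emph{Phys.~D} \textbf{95} (1996), 229--243.
\bibitem{GL} Gao Y., Liu J.-G., Global convergence of a sticky particle method for the modified Camassa--Holm equation, \emph{SIAM J. Math. Anal.} \textbf{49} (2017), 1267--1294.
\bibitem{IST} Islambekov U., Sims R., Teschl G., Lieb--Robinson bounds for the Toda lattice, \emph{J.~Stat. Phys.} \textbf{148} (2012), arXiv:1204.5278.
\bibitem{LP} Lam T., Pylyavskyy P., Total positivity in loop groups, I: Whirls and curls, \emph{Adv. Math.} \textbf{230} (2012), 1222--1271.
\bibitem{Matsuno} Matsuno Y., B\"acklund transformation and smooth multisoliton solutions for a modified Camassa--Holm equation with cubic nonlinearity, \emph{J.~Math. Phys.} \textbf{54} (2013), 051504, arXiv:1302.0107.
\bibitem{OHTI} Ohta Y., Hirota R., Tsujimoto S., Imai T., Casorati and discrete Gram type determinant representations of solutions to the discrete KP hierarchy, \emph{J.~Phys. Soc. Japan} \textbf{62} (1993), 1872--1886.
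\bibitem{OR} Olver P.J., Rosenau P., Tri-Hamiltonian duality between solitons and solitary-wave solutions having compact support, \emph{Phys. Rev.~E} \textbf{53} (1996), 1900--1906.
\bibitem{Qiao} Qiao Z., A new integrable equation with cuspons and W/M-shape-peaks solitons, \emph{J.~Math. Phys.} \textbf{47} (2006), 112701.
\bibitem{SFY} Sheng H.-H., Feng B.-F., Yu G.-F., On the two-component Camassa--Holm equation: KP reductions and integrable discretizations, arXiv:2612.17822.
\bibitem{SYF} Sheng H.-H., Yu G.-F., Feng B.-F., An integrable semidiscretization of the modified Camassa--Holm equation with linear dispersion term, \emph{Stud. Appl. Math.} \textbf{149} (2022), arXiv:2110.15876.
\bibitem{STZ} Spiridonov V.P., Tsujimoto S., Zhedanov A.S., Integrable discrete time chains for the Frobenius--Stickelberger--Thiele polynomials, \emph{Comm. Math. Phys.} \textbf{272} (2007), 139--165.
\bibitem{Suris} Suris Yu.B., \emph{The problem of integrable discretization: Hamiltonian approach}, Birkh\"auser, Basel, 2003.
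\bibitem{TMO} Tanaka Y., Maruno K., Ohta Y., Integrable full discretization of the Camassa--Holm equation, arXiv:2612.12174.
\bibitem{WLM} Wang G., Liu Q.P., Mao H., The modified Camassa--Holm equation: B\"acklund transformation and nonlinear superposition formula, \emph{J.~Phys.~A} \textbf{53} (2020), 294003.
\end{thebibliography}

\end{document}
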